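# Coherences of the Interacting Quantum Symmetric Exclusion Process in a Single Noise Realization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that weak interactions in the interacting quantum symmetric exclusion process (IQSEP) act on the matrix of two-point functions as a row of Büttiker probes. In a typical noise realization, this matrix stays close to that of an explicit free-fermion model driven by the same noise. The error bound is uniform in time and allows coherent, non-Gaussian initial states. For finite-range interactions, the massive equation for the coherence loop, which Bernard, Hübner and Scopa obtained from a factorization hypothesis, follows without that hypothesis. We also obtain self-averaging and a closed recursion at every replica number, and the steady-state crossover from coherent to incoherent behavior throughout the weak-coupling regime. The proof combines two-replica entropy production with the monogamy of fermionic correlations.

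---

*Introduction.—* Macroscopic fluctuation theory describes densities and currents in diffusive systems [1], but not quantum coherences [2]. The quantum symmetric simple exclusion process (QSSEP) [3] is a free-fermion model in which these can be computed. Its coherence loops obey a closed hierarchy [4], which has a continuum formulation in free probability [5]. Self-averaging of its entanglement growth has recently been derived by hydrodynamic methods [6].

With interactions the hierarchy does not close. The resulting loss of coherence has been studied through semiclassical replica spin chains [7] and through rare hydrodynamic fluctuations [8]. The closest work is that of Bernard, Hübner and Scopa [9], who introduced the IQSEP by letting the hopping amplitudes depend on nearby occupations. Take a chain of length $N$, an interaction range $N^\alpha$ and a coupling $\lambda\sim N^{-1+\alpha/2}$. They found that the loop $g_2=\lim N\,\mathbb E|\langle c_i^\dagger c_j\rangle|^2$ obeys

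$$
\big[\partial_\tau-\partial_x^2-\partial_y^2+m^2(x)+m^2(y)\big]g_2=2\delta(x-y)(\partial_x\bar n)^2, \tag{1}
$$

where $\bar n$ is the mean density and $m^2$ is an explicit function of it. Their derivation assumes that densities factorize from coherences up to $O(N^{-2})$, and they leave the proof open. The issue is delicate: for $\alpha=0$, such an error multiplied by $\lambda$ is as large as the terms that are kept.

In this Letter we prove a stronger statement than (1), with no factorization assumption. The whole random matrix $\langle c_i^\dagger c_j\rangle$ asymptotically obeys a closed stochastic equation. This is Theorem 1. Its consequences for loops of all orders are given in Theorem 2.

*Model and effective dynamics.—* We use the model of Ref. [9] on sites $0,\dots,N$, with unit bare diffusivity. The state evolves by $\rho\mapsto e^{-i\,dH}\rho\,e^{i\,dH}$, where

$$
dH=\sum_{\mu=(k,s)}P_k\,h_\mu\,dB^\mu,\qquad P_k=1+\lambda p_k,\qquad \lambda>0. \tag{2}
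$$

Here $k=0,\dots,N-1$ and $s=1,2$, and the $B^\mu$ are independent real Brownian motions. With $\ell_k=c_{k+1}^\dagger c_k$, the hopping operators are $h_{k,1}=(\ell_k+\ell_k^\dagger)/\sqrt2$ and $h_{k,2}=i(\ell_k-\ell_k^\dagger)/\sqrt2$.

The dressing $p_k$ is the translate by $k$ of a real multilinear polynomial $p$ in the occupations of a set $S\subset[-r,r]\setminus\{0,1\}$. Its degree is at most $q$, and the absolute values of its coefficients sum to at most $p_*$. Occupations outside the chain are set to zero.

Reservoirs act at $j=0,N$ through the jump operators $(\Gamma_j^+)^{1/2}c_j^\dagger$ and $(\Gamma_j^-)^{1/2}c_j$, with $\Gamma_j=\Gamma_j^++\Gamma_j^->0$. Their densities $\Gamma^+_j/\Gamma_j$ are $n_a$ and $n_b$. We put $\Gamma_j^\pm=0$ on the other sites.

Write $\langle O\rangle=\operatorname{Tr}\rho_tO$ and $G_{ij}=\langle c_i^\dagger c_j\rangle$. Let $\nu_j(t)$ solve the lattice heat equation

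$$
\dot\nu=L\nu+\Gamma^+,\qquad (Lf)_j=\sum_{i\sim j}(f_i-f_j)-\Gamma_jf_j . \tag{3}
$$

Let $\omega_\nu$ be the Bernoulli product state of density $\nu$, let $\bar p(\nu)=\omega_\nu(p)$, and let $\partial_jp=p|_{n_j=1}-p|_{n_j=0}$. Define

$$
\gamma(\nu)=2\big[\omega_\nu(p^2)-\bar p(\nu)^2\big]+2\nu(1-\nu)\sum_{j\in S}\omega_\nu\big[(\partial_jp)^2\big]. \tag{4}
$$

Then $N^2\lambda^2\gamma$ is the squared mass found in Ref. [9]. Set $\gamma_j=\gamma(\nu_j)$ and $\pi_k=1+\lambda\bar p(\nu_k)$.

The effective model is a QSSEP with hopping amplitudes $\pi_k$ and the same noise. In addition, each site is coupled at rate $\lambda^2\gamma_j$ to a probe reservoir [10] of density $\nu_j$. Its two-point matrix obeys

$$
d\tilde G=\sum_\mu\pi_k\mathcal H_\mu\tilde G\,dB^\mu+\Big[\tfrac12\sum_\mu\pi_k^2\mathcal H_\mu^2\tilde G-\tfrac12\{\Gamma+\lambda^2\gamma,\tilde G\}+\Gamma^++\lambda^2\gamma\nu\Big]dt. \tag{5}
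$$

Functions of the site stand for diagonal matrices. The map $\mathcal H_\mu$, defined by $(\mathcal H_\mu G)_{ij}=\langle i[h_\mu,c_i^\dagger c_j]\rangle$, is the commutator with an anti-Hermitian matrix on the sites $k,k+1$. Both $G$ and $\tilde G$ lie between $0$ and $1$.

*Closure in a single realization.—* Let $\|\cdot\|_2$ denote the Hilbert–Schmidt or $\ell^2$ norm. For $0<\eta<1/2$, set

$$
d_N(t)=\tfrac1N\,\mathbb E\|G_t-\tilde G_t\|_2^2,\qquad \zeta=(N\lambda^2+N^{-1})\log^2N,\qquad g=\min\Big\{1,\min_{[\eta,1-\eta]}\gamma\Big\}. \tag{6}
$$

The off-diagonal entries in Eq. (1) contribute an amount of order one to $N^{-1}\|G\|_2^2$. The statement $d_N\to0$ therefore resolves them.

**Theorem 1.** *(i) Let $\nu_j(0)=\langle n_j\rangle_0$ and $\tilde G_0=G_0$. Suppose that $r\le\zeta^{-1/4}$ and that, for all real $f$,*

$$
\Big\langle\Big[\sum_jf_j\big(n_j-\nu_j(0)\big)\Big]^2\Big\rangle_0\le C_0\|f\|_2^2 . \tag{7}
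$$

*Then*

$$
\sup_{t\ge0}d_N(t)\le C\big(g^{-2}\zeta^{1/8}+\eta\big), \tag{8}
$$

*where $C$ depends only on $q,p_*,C_0$ and the reservoir rates. The term $\eta$ is absent if $n_a$, $n_b$ and all $\nu_j(0)$ lie in $[\eta,1-\eta]$.*

*(ii) Fix a nonconstant $p$ and reservoirs with $0<n_a,n_b<1$. Let $\rho_t$ be a stationary process and $\nu$ the stationary solution of (3). Then, for any $0\le\tilde G_0\le1$ and with $C$ independent of $N$ and $\lambda$,*

$$
\limsup_{t\to\infty}d_N(t)\le C\,(\lambda+N^{-1/2})^{1/4}. \tag{9}
$$

Condition (7) holds for every number-conserving Gaussian state, whatever its coherences. It also holds for every state with uniformly summable density correlations.

For a fixed nonconstant $p$, a monomial of top degree gives $\gamma(\nu)\ge{\rm const}\,[\nu(1-\nu)]^q$. Thus (8) is at most $C\zeta^{1/(16q+8)}$ for all reservoirs, including $n_a=1$, $n_b=0$. It tends to zero whenever $\lambda\ll N^{-1/2}/\log N$, which extends well beyond the mesoscopic regime $\lambda\sim1/N$.

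Slowly growing ranges are also covered. Equation (4) gives $\gamma\ge2\nu(1-\nu)\bar p'(\nu)^2/|S|$. If $|\bar p'|$ is bounded below, $r\sim N^\alpha$ and $\lambda\sim N^{-1+\alpha/2}$, then (8) gives $d_N\to0$ for $\alpha<1/17$.

*Multi-replica coherences.—* For test functions $|f_l|\le1$, consider the dressed moments [4,5]

$$
F_n[G]=\tfrac1N\operatorname{tr}(Gf_1Gf_2\cdots Gf_n). \tag{10}
$$

Replacing one factor $G$ at a time gives

$$
\mathbb E\big|F_n[G]-F_n[\tilde G]\big|^2\le C_n\,d_N(t). \tag{11}
$$

The same bound holds when the trace is restricted to distinct indices, as in the loops of Ref. [9]. Indeed, each factor $\delta_{ij}$ in that restriction is an average of $z_i\bar z_j$ over independent random phases, which can be absorbed into the $f_l$. Every interacting loop is thus approximated by a free-fermion loop in the same realization.

Now fix a nonconstant $p$ and let $N\lambda\to c\in[0,\infty)$. Start from a diagonal product state with a Lipschitz profile $\bar n_0$. Let $\bar n(x,\tau)$ solve the heat equation with boundary values $n_a,n_b$, and put $m^2=c^2\gamma(\bar n)$.

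**Theorem 2.** *Let $t/N^2\to\tau\in[0,\infty]$, and let the $f_l$ be piecewise continuous. Each $F_n[G]$ converges in mean square to a deterministic limit*

$$F_n(\tau;f_1,\dots,f_n)=\int_0^1\mu_n(x,\tau;f_1,\dots,f_{n-1})f_n(x)\,dx .$$

*Here $\mu_1=\bar n$, and for $n\ge2$*

$$
\begin{aligned}
F_n(\tau)={}&\int\bar n_0^{\,n}\prod_lf_l^0\,dx+\int_0^\tau d\sigma\sum_lF_{n-1}\big(\sigma;\dots,f_{l-1}^\sigma m^2\bar nf_l^\sigma,\dots\big)\\
&+2\int_0^\tau d\sigma\sum_{l<l'}\int\partial_xf_l^\sigma\,\partial_xf_{l'}^\sigma\,\mu^{ll'}\mu^{l'l}\,dx .
\end{aligned} \tag{12}
$$

*The function $f_l^\sigma$ solves $(\partial_\sigma+\partial_x^2-m^2)f=0$ with zero boundary values and $f_l^\tau=f_l$. Indices are cyclic, $\mu^{ll'}=\mu_{l'-l}(x,\sigma;f^\sigma_{l+1},\dots,f^\sigma_{l'-1})$, and $\mu^{l'l}$ belongs to the complementary arc. For $\tau=\infty$, the first term is absent, $\bar n$ is linear, and $\sigma$ runs over the infinite past.*

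The right side of (12) involves only lower orders, so it determines all the limits. Taking each $f_l$ to be the indicator of an interval shows that the eigenvalue distribution of $G$ on that interval is self-averaging.

For $n=2$ we obtain, in mean square,

$$
\frac1N\sum_{i\ne j}f_1(i/N)f_2(j/N)|G_{ij}|^2\longrightarrow\iint f_1(x)f_2(y)\,g_2(x,y;\tau)\,dx\,dy, \tag{13}
$$

where $g_2$ solves (1) with zero initial and boundary values. This holds at each time if $f_1f_2=0$. For general test functions it holds after averaging over any macroscopic time interval.

In the setting of Theorem 1(ii), the total coherence $\mathcal C_N=N^{-1}\sum_{i\ne j}\mathbb E|G_{ij}|^2$ satisfies

$$
\mathcal C_N\to\iint g_2\quad\text{if }N\lambda\to c,\qquad\qquad \mathcal C_N\le C\big[(N\lambda)^{-2}+(\lambda+N^{-1/2})^{1/4}\big]. \tag{14}
$$

At $c=0$ the limit is the QSSEP value $(n_a-n_b)^2/12$. For $1/N\ll\lambda\ll1$ it is zero. This proves, for finite range, the weak-coupling part of the steady-state phase diagram proposed in Ref. [9].

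*Proof strategy.—* All terms of first order in $\lambda$ cancel exactly in the evolution of $\mathbb E\|G-\tilde G\|_2^2$. What remains is $\lambda^2$ times the correlations between the modes $c_j$ and composite local fermions such as $(n_{i+1}-\nu_{i+1})c_i$.

Two facts make these correlations small. First, the entropy of two replicas bounds the cost of moving the constituents of a composite apart. This follows the one-block method of Guo, Papanicolaou and Varadhan [11]. Second, the displaced composites are nearly orthogonal, and there are many more of them than there are modes. They cannot all be correlated with those modes. This is a form of the fermionic monogamy used by Krumnow, Zimborás and Eisert [12].

*Conclusion.—* At weak coupling, the two-point matrix of the IQSEP follows the linear stochastic equation (5), and the mass of Ref. [9] is the rate of its probes. The equivalence concerns $G$ only. The interacting bulk dynamics is unitary, whereas the probes are dissipative.

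We make no claim for $\lambda$ of order one or for $\alpha\ge1/17$, and Theorem 2 is restricted to fixed range. Our factorization estimate is averaged over space and time, and does not give the pointwise $O(N^{-2})$ error conjectured in Ref. [9]. We do not expect the exponents in (8) and (9) to be optimal.

---

## End Matter

Since $d_N\le2$, we may assume that $N$ is large and $\lambda$ is small, so that $\frac12\le P_k,\pi_k\le\frac32$. We write $\nabla_kf=f_{k+1}-f_k$, $\delta n_j=n_j-\nu_j$ and $\delta p_k=p_k-\bar p(\nu_k)$.

### I. Stochastic evolution of the error

On operators, let $\mathcal H_\mu O=i[h_\mu,O]$ and $\mathcal V_\mu O=i[\delta p_kh_\mu,O]$. Then $i[P_kh_\mu,\cdot\,]=\pi_k\mathcal H_\mu+\lambda\mathcal V_\mu$. Because $p_k$ commutes with $h_\mu$, the maps $\mathcal H_\mu$ and $\mathcal V_\mu$ commute. Define the Hermitian matrices

$$
(R_\mu)_{ij}=\langle\mathcal V_\mu(c_i^\dagger c_j)\rangle,\qquad
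Z_{ij}=\tfrac12\sum_\mu\langle\mathcal V_\mu^2(c_i^\dagger c_j)\rangle+\tfrac12(\gamma_i+\gamma_j)G_{ij}-\gamma_j\nu_j\delta_{ij}. \tag{15}
$$

The mixed Itô term is $\langle\mathcal V_\mu\mathcal H_\mu(c_i^\dagger c_j)\rangle=(\mathcal H_\mu R_\mu)_{ij}$. Hence $\Xi=G-\tilde G$ obeys

$$
\begin{aligned}
d\Xi={}&\sum_\mu(\pi_k\mathcal H_\mu\Xi+\lambda R_\mu)\,dB^\mu\\
&+\Big[\sum_\mu\big(\tfrac12\pi_k^2\mathcal H_\mu^2\Xi+\lambda\pi_k\mathcal H_\mu R_\mu\big)+\lambda^2Z-\tfrac12\{\Gamma+\lambda^2\gamma,\Xi\}\Big]dt .
\end{aligned} \tag{16}
$$

The map $\mathcal H_\mu$ is antisymmetric for the Hilbert–Schmidt product. In Itô's formula for $\|\Xi\|_2^2$, the drift terms containing $\mathcal H_\mu$ therefore cancel against the quadratic variation. This leaves the exact identity

$$
\frac{d}{dt}\mathbb E\|\Xi\|_2^2=\mathbb E\Big[\lambda^2\sum_\mu\|R_\mu\|_2^2+2\lambda^2\operatorname{tr}(\Xi Z)-2\sum_j(\Gamma_j+\lambda^2\gamma_j)(\Xi^2)_{jj}\Big]. \tag{17}
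$$

To compute $R_\mu$ and $Z$, note that

$$
\mathcal V_\mu c_j=\begin{cases}\delta p_k\,\mathcal H_\mu c_j,&j\in\{k,k+1\},\\ -i(\partial_jp_k)\,h_\mu c_j,&j\in k+S,\end{cases} \tag{18}
$$

and that $\mathcal V_\mu c_j=0$ otherwise. We have $\sum_s\mathcal H_{k,s}^2c_j=-c_j$ for $j\in\{k,k+1\}$, and $\sum_sh_{k,s}^2=\Delta_k:=(n_k-n_{k+1})^2$. A second application of $\mathcal V_\mu$ then gives

$$
\sum_\mu\mathcal V_\mu^2c_j=-\Lambda_jc_j,\qquad \Lambda_j=\delta p_j^2+\delta p_{j-1}^2+\sum_k(\partial_jp_k)^2\Delta_k . \tag{19}
$$

Put $a_j=(\Lambda_j-\gamma_j)c_j$ and $O_{ij}=\sum_\mu(\mathcal V_\mu c_i)^\dagger(\mathcal V_\mu c_j)$. By the Leibniz rule,

$$
\begin{aligned}
(R_\mu)_{ij}&=\langle(\mathcal V_\mu c_i)^\dagger c_j+c_i^\dagger\mathcal V_\mu c_j\rangle,\\
Z_{ij}&=-\tfrac12\langle a_i^\dagger c_j+c_i^\dagger a_j\rangle+\langle O_{ij}\rangle-\gamma_j\nu_j\delta_{ij}.
\end{aligned} \tag{20}
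$$

For a flat profile, and away from the ends of the chain,

$$
\omega_\nu(\delta p_k)=0,\qquad\omega_\nu(\Lambda_j)=\gamma(\nu),\qquad\omega_\nu(O_{ij})=\nu\gamma(\nu)\,\delta_{ij}. \tag{21}
$$

For $i=j$, the last identity follows from

$$O_{jj}=\delta p_j^2n_{j+1}+\delta p_{j-1}^2n_{j-1}+\sum_k(\partial_jp_k)^2\Delta_kn_j.$$

For $i\ne j$, the sum over $s$ makes $O_{ij}$ transform like $c_i^\dagger c_j$ under local phase rotations. Its mean then vanishes.

### II. Replacement estimate and proof of Theorem 1

A *word* is a nonempty product of letters $c_j$, $c_j^\dagger$ or $\delta n_j$ on distinct sites. It is even or odd according to its number of fermionic letters. Words have norm at most one. Together with the identity they span all operators. Define

$$
v(O)=\mathbb E|\langle O\rangle|^2,\qquad w(a)=\mathbb E\sum_j|\langle a^\dagger c_j\rangle|^2 . \tag{22}
$$

Both $\sqrt v$ and $\sqrt w$ are seminorms. With $\mathcal E_k(t)$ defined in (S1) below, set

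$$
\vartheta_k=\sqrt{N\mathcal E_k}+|\nabla_k\nu|+\lambda+N^{-1},\qquad\vartheta=\frac1N\sum_k\vartheta_k,\qquad\varepsilon=\vartheta^{1/2}+r\vartheta . \tag{23}
$$

**Proposition.** *Assume the hypotheses of Theorem 1(i) or (ii). Let $X_i$ be the translates of a word with at most $C$ letters and diameter at most $Cr$. At every time,*

$$
\begin{aligned}
&\frac1N\sum_iv(X_i)\le C\varepsilon&&\text{if the word is even},\\
&\frac1N\sum_iw(X_i)\le C\sqrt\varepsilon&&\text{if it is odd and has at least two letters}.
\end{aligned} \tag{24}
$$

The proof is in Sec. 3 of the Supplementary Material.

Expand $\mathcal V_\mu c_j$, $a_j$ and $O_{ij}-\gamma_j\nu_j\delta_{ij}$ in words. Their lengths are bounded in terms of $q$. The coefficient of each word is bounded by a number that is invariant under translation. Modulo translations, these numbers have a bounded sum, because the absolute coefficients of all the $\partial_jp$ sum to at most $qp_*$.

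The only terms not covered by (24) are constants and single fermionic letters. By (18) and (21), their coefficients vanish for a flat profile in the bulk. Near site $j$ they are therefore at most $C\min\{1,\sum_{|k-j|\le Cr}|\nabla_k\nu|\}$, except on $O(r)$ sites near the ends. Their total contribution is at most $CNr\vartheta$.

Applying (24) and the triangle inequality to (20), we find

$$
\sum_\mu\mathbb E\|R_\mu\|_2^2+\mathbb E\|Z\|_2^2\le CN\sqrt\varepsilon . \tag{25}
$$

On sites with $\nu_j\in[\eta,1-\eta]$ we have $\gamma_j\ge g$. If $\nu_j<\eta$, we use instead $(\Xi^2)_{jj}\le2G_{jj}+2\tilde G_{jj}$. If $\nu_j>1-\eta$, we use the same bound for $1-G$ and $1-\tilde G$. By (24) for the word $\delta n_j$, and by (S7), the sum of $\mathbb E(\Xi^2)_{jj}$ over these exceptional sites is at most $CN(\eta+\sqrt\varepsilon)$.

Since $2\operatorname{tr}(\Xi Z)\le g\|\Xi\|_2^2+g^{-1}\|Z\|_2^2$, Eq. (17) yields

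$$
\dot d_N\le\lambda^2\big[-g\,d_N+Cg^{-1}\sqrt\varepsilon+Cg\eta\big]. \tag{26}
$$

If the initial and reservoir densities lie in $[\eta,1-\eta]$, the maximum principle excludes exceptional sites. The last term is then absent.

We have $\vartheta^2\le C(\sum_k\mathcal E_k+\|\nabla\nu\|_2^2/N+\lambda^2+N^{-2})$. In case (i), Lemma 1 bounds its average over any window of length $\lambda^{-2}$ by $C\zeta$. Since $r\le\zeta^{-1/4}$, Jensen's inequality bounds the average of $\sqrt\varepsilon$ by $C\zeta^{1/8}$. Integrating (26) window by window, from $d_N(0)=0$, gives (8).

In case (ii), Lemma 1 with $T\to\infty$ gives $\sum_k\mathcal E_k\le C/N$. Thus $\sqrt\varepsilon\le C(\lambda+N^{-1/2})^{1/4}$ at all times, and (26) gives (9). ∎

---

---

## Supplementary Material

Sections 1–3 prove the Proposition. Section 4 proves Theorem 2 and Eqs. (13) and (14).

We write $\mathcal D(f)=-f\cdot Lf=\|\nabla f\|_2^2+\sum_j\Gamma_jf_j^2$. The symbol $L^\pi$ denotes $L$ with bond conductances $\pi_k^2$. We use two standard bounds for the absorbed random walk, valid for some $c_1>0$:

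$$-L\ge c_1N^{-2},\qquad \|e^{tL}f\|_2^2\le Ct^{-1/2}e^{-c_1t/N^2}\|f\|_1^2 .$$

### 1. Two-replica entropy production

Let $\varrho=\mathbb E[\rho_t\otimes\rho_t]$ and $A_\mu=P_kh_\mu\otimes1+1\otimes P_kh_\mu$. Then $\dot\varrho=-\frac12\sum_\mu[A_\mu,[A_\mu,\varrho]]$, plus the reservoir terms on each replica. We introduce the skew informations [13]

$$
\mathcal E_k=\sum_s\|[A_{k,s},\sqrt\varrho\,]\|_2^2\le C,\qquad\mathcal E=\sum_k\mathcal E_k . \tag{S1}
$$

Write $[\varrho,A]=\sqrt\varrho\,[\sqrt\varrho,A]+[\sqrt\varrho,A]\sqrt\varrho$ and apply Cauchy–Schwarz. For every two-replica operator $X$, this gives

$$
|\operatorname{Tr}\varrho[A_\mu,X]|\le\sqrt{\mathcal E_k}\,\Big[(\operatorname{Tr}\varrho X^\dagger X)^{1/2}+(\operatorname{Tr}\varrho XX^\dagger)^{1/2}\Big]. \tag{S2}
$$

Let $\psi$ be a real function of the occupations, symmetric in $n_k$ and $n_{k+1}$. Then $i\psi\,(n_k-n_{k+1})=[P_kh_{k,1},P_k^{-1}\psi h_{k,2}]$, so

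$$
|\mathbb E\langle\psi\,(n_k-n_{k+1})\rangle|\le C\sqrt{\mathcal E_k\,\mathbb E\langle\psi^2\rangle}. \tag{S3}
$$

**Lemma 1.** *For any initial state and all $t,T\ge0$,*

$$
\int_t^{t+T}\big(\mathcal E+\|\nabla\nu\|_2^2\big)\,dt'\le C\,(N+T/N)\log^2N . \tag{S4}
$$

*The logarithm is absent if $0<n_a,n_b<1$.*

*Proof.* By continuity we may assume that $\varrho$ has full rank, with eigenvalues $\varrho_u$. Let $\mathcal S=-\operatorname{Tr}\varrho\log\varrho$. The bulk contributes to $\dot{\mathcal S}$ the amount

$$\tfrac12\sum_{\mu,u,u'}|(A_\mu)_{uu'}|^2(\varrho_u-\varrho_{u'})\log(\varrho_u/\varrho_{u'})\ge2\mathcal E,$$

because $(x-y)\log(x/y)\ge4(\sqrt x-\sqrt y)^2$.

For the reservoirs we use a version of Spohn's inequality [14]. For every real $\theta$ we have $x\log(x/y)\ge(1+\theta)x-e^\theta y$. A jump operator $V$ therefore contributes

$$\sum_{u,u'}|V_{uu'}|^2\varrho_{u'}\log(\varrho_{u'}/\varrho_u)\ge(1+\theta)\operatorname{Tr}\varrho V^\dagger V-e^\theta\operatorname{Tr}\varrho VV^\dagger.$$

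At a boundary site $j$, choose $e^\theta=(\Gamma_j^-+1/N)/(\Gamma_j^++1/N)$ for injection and $-\theta$ for extraction. The two contributions add up to at least $\theta I_j-1/N$ per replica, where $I_j=\Gamma_j^+-\Gamma_j\mathbb E\langle n_j\rangle$ is the injected current. Here $|\theta|\le C\log N$, and $|\theta|\le C$ if both rates are positive.

The mean bulk current $J_k=\mathbb E\langle P_k^2(n_k-n_{k+1})\rangle$ satisfies $|J_k|\le C\sqrt{\mathcal E_k}$ by (S3). Particle conservation gives

$$\frac{d}{dt}\sum_j(1-j/N)\,\mathbb E\langle n_j\rangle=I_0-\frac1N\sum_kJ_k .$$

With $x=\int_t^{t+T}\mathcal E$, it follows that $|\int I_0|\le C(N+\sqrt{xT/N})$, and likewise for $I_N$. Since $0\le\mathcal S\le CN$, integrating $\dot{\mathcal S}$ gives

$$x\le C\log N\,\big(N+\sqrt{xT/N}\big)+CT/N .$$

This is the bound on $\mathcal E$.

The stationary solution $\nu^\infty$ of (3) has slope at most $1/N$. Moreover $\frac{d}{dt}\|\nu-\nu^\infty\|_2^2=-2\mathcal D(\nu-\nu^\infty)$. These two facts give the bound on $\nabla\nu$. ∎

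### 2. Single-replica fluctuations

**Lemma 2.** *In both cases of Theorem 1, every block $\mathcal B$ of $K$ sites satisfies*

$$
\mathbb E\Big\langle\Big(\frac1K\sum_{j\in\mathcal B}\delta n_j\Big)^2\Big\rangle\le C(K^{-1}+\lambda^2). \tag{S5}
$$

*Proof.* Functions of the occupations evolve in mean by the classical exclusion process with exchange rates $P_k^2$. Fix $t$ and put $f=1_{\mathcal B}/K$. For $t'\le t$, define

$$f^{t'}=e^{(t-t')L}f,\qquad \phi=\sum_jf_j^{t'}\delta n_j,\qquad y(t')=\mathbb E\langle\phi^2\rangle.$$

The drift of $\phi$ is $\sum_k(P_k^2-1)\nabla_kf^{t'}(n_k-n_{k+1})$. Its quadratic variation has rate at most $C\mathcal D(f^{t'})$.

On bond $k$, write $\phi=\phi_k-\frac12\nabla_kf^{t'}(n_k-n_{k+1})$, where $\phi_k$ is symmetric in $n_k,n_{k+1}$. Applying (S3) with $\psi=(P_k^2-1)\phi_k$ gives $\dot y\le C\mathcal D+C\lambda\sqrt{y\,\mathcal E\mathcal D}$. Since $\int\mathcal D\le\|f\|_2^2/2$, we obtain

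$$
y(t)\le Cy(0)+\frac CK+C\lambda^2\Big(\int_0^t\sqrt{\mathcal E(t')\,\mathcal D(f^{t'})}\,dt'\Big)^2 . \tag{S6}
$$

In case (i), $y(0)\le C_0/K$ by (7). Apply Cauchy–Schwarz with the weights $e^{\pm c_1(t-t')/N^2}$. Lemma 1 and the spectral gap bound the squared integral by $CN\log^2N/K$. The hypothesis $r\le\zeta^{-1/4}$ implies $\lambda^2N\log^2N\le\zeta\le1$, so (S5) follows.

In case (ii), $y(t)$ is independent of $t$, while $y(0)\to0$ as $t\to\infty$. We have $\mathcal E\le C/N$ and

$$\mathcal D(e^{tL}f)\le t^{-1}\|e^{tL/2}f\|_2^2\le Ct^{-3/2}e^{-c_1t/2N^2}.$$

The integral in (S6) is therefore bounded by a constant. ∎

We also need the mean density of the effective model. The vector $e=\mathbb E\operatorname{diag}\tilde G-\nu$ obeys $\dot e=(L^\pi-\lambda^2\gamma)e+(L^\pi-L)\nu$. Hence

$$
\frac{d}{dt}\|e\|_2^2\le-\tfrac14\mathcal D(e)+C\lambda^2\|\nabla\nu\|_2^2,\qquad\|e\|_2^2\le C\lambda^2N . \tag{S7}
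$$

The second bound holds when $e(0)=0$. It follows from the spectral gap and the logarithm-free bound on $\nabla\nu$ in the proof of Lemma 1. For stationary $\nu$ and $e$, the first bound gives $\mathcal D(e)\le C\lambda^2/N$.

### 3. Proof of the replacement estimate

The anticommutation relations give $\|\sum_jz_jc_j\|=\|z\|_2$. Consequently, for any state and any operator $a$,

$$
\sum_j|\langle a^\dagger c_j\rangle|^2\le\langle a^\dagger a\rangle, \tag{S8}
$$

and the same holds with $c_j^\dagger$ in place of $c_j$. In particular $v,w\le1$ on words, so we may assume that $\varepsilon$ is small.

Set $K=\max\{r,\lceil\vartheta^{-1/2}\rceil\}$ and $\Theta_i=\sum_{|k-i|\le C_1K}\vartheta_k$, with $C_1$ a large constant. Then

$$
K^{-1}+\frac KN+\frac1N\sum_i\Theta_i\le C\varepsilon . \tag{S9}
$$

We can thus discard the positions $i$ within $C_1K$ of the ends.

#### 3.1 Local rotations

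**Lemma 3.** *Let $U=e^{i\theta h_{k,2}}$ with $|\theta|\le\pi$. If $\|O\|,\|a\|\le1$, then*

$$
|v(U^\dagger OU)-v(O)|+|w(U^\dagger aU)-w(a)|\le C\vartheta_k . \tag{S10}
$$

*Proof.* We have $w(a)=\operatorname{Tr}\varrho X(a)$, where $X(a)=\sum_ja^\dagger c_j\otimes c_j^\dagger a$. The sum $\sum_jc_j\otimes c_j^\dagger$ is invariant under $U\otimes U$. Rotating $a$ is therefore the same as conjugating $X(a)$ by $U\otimes U$. It suffices to bound $\operatorname{Tr}\varrho[h\otimes1+1\otimes h,X(a)]$ for $h=h_{k,2}$ and all $\|a\|\le1$. Split $h=P_kh-\lambda p_kh$.

For the first part, note that in each realization

$$\operatorname{Tr}(\rho\otimes\rho)X^\dagger X=\sum_{j,l}\langle c_j^\dagger aa^\dagger c_l\rangle\langle a^\dagger c_jc_l^\dagger a\rangle\le N+1 .$$

Indeed, both matrices in the sum are positive with norm at most one. The same bound holds for $XX^\dagger$. By (S2), this part is at most $C\sqrt{N\mathcal E_k}$.

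For the second part, put $b=p_kh$ and write $[b,a^\dagger c_j]=[b,a^\dagger]c_j+a^\dagger[b,c_j]$. By (S8) and $\sum_j\|[b,c_j]\|\le C$, the expectations of these commutators have bounded $\ell^2$ norm in $j$. Cauchy–Schwarz and (S8) then bound this part by $C\lambda$.

For $v$, use $X=O^\dagger\otimes O$, which has norm at most one. ∎

The unitary $U$ is a real rotation of the modes $k$ and $k+1$. A rotation by the angle $\pi/2$ exchanges them, up to a sign. A rotation by $\pi/4$ maps $n_k-n_{k+1}$ to $\pm(\ell_k+\ell_k^\dagger)$.

After an exchange, recentering a letter $\delta n$ changes a word by at most $|\nabla_k\nu|$ in norm. Moving a letter across bond $k$ thus changes $v$ or $w$ by at most $C\vartheta_k$.

#### 3.2 Local equilibrium

We claim that every even word $O$ supported within distance $CK$ of $i$ satisfies

$$
v(O)\le C(K^{-1}+\Theta_i). \tag{S11}
$$

Suppose first that $O$ contains a fermionic letter. Move this letter to the right of all the others, whose product we then call $O'$. Continue moving it through $K$ consecutive sites. By (S8), the $K$ resulting values of $v$ sum to at most one. Each differs from $v(O)$ by at most $C\Theta_i$, which proves (S11) in this case.

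Otherwise $O=O'\delta n_j$, where $j$ is the rightmost site. For $j<j'\le j+K$, consider $O'(n_j-n_{j'})$. Move $j'$ to $j+1$, and rotate bond $j$ by $\pi/4$. The result is $\pm O'(\ell_j+\ell_j^\dagger)$, to which the first case applies. Since $|\nu_j-\nu_{j'}|^2\le\Theta_i$, we get

$$v\big(O'(\delta n_j-\delta n_{j'})\big)\le C(K^{-1}+\Theta_i).$$

Average over $j'$, using the triangle inequality for $\sqrt v$. The remaining term $v(O'K^{-1}\sum_{j'}\delta n_{j'})$ is bounded by Lemma 2. This proves (S11). Together with (S9), it gives the first line of (24).

#### 3.3 Monogamy

Let $X_i$ be the translates of an odd word with at least two letters. For $\beta=(i,u)$ with $0\le u<K$, let $X_\beta$ be $X_i$ with its rightmost letter moved $u$ sites to the right. By Lemma 3,

$$w(X_i)\le w(X_{i,u})+C\Theta_i .$$

Distinct $\beta$ have distinct supports, since the leftmost site determines $i$ and the rightmost site then determines $u$. This is where two letters are needed.

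In a fixed realization, define

$$T_{\beta j}=\langle X_\beta^\dagger c_j\rangle,\qquad \Sigma_{\beta\beta'}=\langle\{X_\beta^\dagger,X_{\beta'}\}\rangle.$$

Applying (S8) to linear combinations of the $X_\beta$ gives $TT^\dagger\le\Sigma$. The matrix $TT^\dagger$ has rank at most $N+1$, so

$$
\operatorname{tr}TT^\dagger\le\sqrt{N+1}\,\|TT^\dagger\|_2\le\sqrt{N+1}\,\|\Sigma\|_2 . \tag{S12}
$$

Odd words with disjoint supports anticommute. Each site lies in at most $CK$ supports, so each row of $\Sigma$ has at most $CK$ nonzero entries.

For $\beta\ne\beta'$, some site belongs to exactly one of the two supports. Its letter survives in every term of the anticommutator. The anticommutator is therefore a bounded combination of even words with no constant term, and (S11) applies to it. Using (S9), we obtain

$$\mathbb E\|\Sigma\|_2^2\le CNK+CK^2\sum_i(K^{-1}+\Theta_i)\le CNK^2\varepsilon .$$

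Finally, by (S12),

$$\frac1N\sum_iw(X_i)\le\frac{\mathbb E\operatorname{tr}TT^\dagger}{NK}+C\varepsilon\le C\sqrt\varepsilon .$$

This is the second line of (24). ∎

### 4. Scaling limit of the loops

By Theorem 1 and (11), it suffices to prove Theorem 2 for $\tilde G$. Now $p$ is fixed and $\lambda\le C/N$, and constants may depend on $n$ and on the test functions. For bounded test functions, $F_n$ is Lipschitz in each of them in the normalized $\ell^2$ norm. We may therefore take them in $C_c^\infty(0,1)$.

#### 4.1 Itô formula

Let $M^{ll'}$ be the part of the cyclic product (10) strictly between $f_l$ and $f_{l'}$. Let $M^{ll}$ be the whole product with $f_l$ removed. Rotating $\tilde G$ inside the trace is equivalent to rotating every $f_l$ backwards. Equation (5) thus gives

$$
\begin{aligned}
N\,dF_n={}&\sum_l\operatorname{tr}\big[M^{ll}(\partial_t+L^\pi-\lambda^2\gamma)f_l\big]dt+\sum_l\operatorname{tr}\big[\cdots f_{l-1}(\Gamma^++\lambda^2\gamma\nu)f_l\cdots\big]dt\\
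&+\sum_{l<l'}\sum_k\pi_k^2\,\nabla_kf_l\,\nabla_kf_{l'}\big(M^{ll'}_{kk}M^{l'l}_{k+1,k+1}+M^{ll'}_{k+1,k+1}M^{l'l}_{kk}\big)dt+d\mathcal M .
\end{aligned} \tag{S13}
$$

In the second sum, the source replaces one factor $\tilde G$. The martingale $\mathcal M$ has quadratic variation at most

$$
C\sum_{l,k}|\nabla_kf_l|^2\big(|M^{ll}_{k,k+1}|^2+|M^{ll}_{k+1,k}|^2\big)dt. \tag{S14}
$$

#### 4.2 Regularity of diagonal entries

Fix $f_1,\dots,f_{n-1}$. Put $M=\tilde Gf_1\cdots f_{n-1}\tilde G$ and $u_k=M_{kk}$. An overline denotes the average over sites, noise and any time window of length $N^2$.

**Lemma 4.** *Let $u^\epsilon$ be the average of $u$ over cells of $\epsilon N$ sites. Then $\limsup_N\overline{|u-u^\epsilon|^2}\le C\epsilon^2$.*

*Proof.* We first show that $\Phi_z=\overline{|M_{k,k+z}|^2}$ tends to zero for $z\neq0$.

Suppose for a moment that $M$ evolved by the free bulk rotations alone. Then, for $|i-j|\ge2$, $\mathbb E|M_{ij}|^2$ would evolve by the lattice Laplacian in $i$ and $j$. The true evolution differs in three ways:

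- the matrices $\mathcal H_\mu f_l$ and $\mathcal H_\mu^2f_l$ appear, each with rank at most two and norm $O(1/N)$;
- the conductances $\pi_k^2$ differ from one by $O(1/N)$;
- the probes act at rate $O(N^{-2})$, and the reservoir terms have bounded rank and norm.

Each difference changes the time derivative of $\sum_k\mathbb E|M_{k,k+z}|^2$ by $O(1)$. Averaging over the window gives

$$\Phi_{z+1}-2\Phi_z+\Phi_{z-1}=O(1/N),\qquad |z|\ge2.$$

Any limit point is thus affine on $z\ge1$ and on $z\le-1$. It must vanish there, because $\sum_z\Phi_z\le C$.

Next, use (S13) with an arbitrary $f_n=\varphi$. It reads

$$
d(\varphi\cdot u)=\big(L\varphi\cdot u+\nabla\varphi\cdot Y+\varphi\cdot Y'\big)dt+d\mathcal M(\varphi), \tag{S15}
$$

with $|Y_k|\le C/N$ and $|Y'_k|\le C/N^2$. For $n\geq2$ the reservoir source drops out, because the fixed $f_l$ vanish near the ends. For $n=1$ we remove it by subtracting $\nu$ from $u$, and use the bound on $\nabla\nu$ from the proof of Lemma 1.

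By (S14), the quadratic variation of $\mathcal M(\varphi)$ has rate at most

$$C\sum_k|\nabla_k\varphi|^2\big(|M_{k,k+1}|^2+|M_{k+1,k}|^2\big)+CN^{-2}\|\varphi\|_2^2 .$$

Write $u=u'+u''$, where $u''$ is the stochastic convolution of $d\mathcal M$ with $e^{tL}$, started at the beginning of the window. The inequality $(\nabla_kf)^2\le\mathcal D(f)$ and the Green function of $L$ give

$$\int_0^\infty\sum_j|\nabla_ke^{tL}\delta_j|^2dt\le\tfrac12,\qquad\int_0^\infty\operatorname{tr}e^{2tL}dt\le CN^2 .$$

Itô's isometry then yields $\overline{|u''|^2}\le C(\Phi_1+\Phi_{-1}+N^{-1})\to0$.

For the other part, the energy estimate and the spectral gap give $\frac{d}{dt}\|u'\|_2^2\le-\frac12\mathcal D(u')+C/N$. Hence $\overline{|\nabla u'|^2}\le C/N^2$. The Poincaré inequality on each cell completes the proof. ∎

#### 4.3 Induction on the replica number

Choose the $f_l$ in (S13) to solve $(\partial_t+L^\pi-\lambda^2\gamma)f_l=0$ backwards from their final values. They are bounded, by the maximum principle, and $\int\mathcal D(f_l)\,dt\le CN$. By (S14), the martingale therefore contributes $O(N^{-1/2})$ to $F_n$.

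The standard energy argument applies to these deterministic equations. Since $\nu\to\bar n$ in $L^2$, weak limits of the $f_l$ solve the Dirichlet problem of Theorem 2. The energy identity and lower semicontinuity then give strong $L^2$ convergence of $f_l$ and $N\nabla f_l$. They also force the boundary dissipation $\int\sum_j\Gamma_jf_l(j)^2dt$ to be $o(N)$. For $n\ge2$, the reservoir source in (S13) is thus negligible.

For $n=1$, Eq. (S7) and the martingale bound give $F_1\to\int\bar nf_1$.

Suppose that the moments converge at all orders below $n$. Cell averages of diagonal entries are themselves moments. Lemma 4 therefore shows that the diagonal entries of these orders converge in mean square, over space, time and noise, to the bounded functions $\mu_{n'}$ with $n'<n$. By the Lipschitz property, this remains true for the time-dependent test functions.

The remaining drift terms of (S13) contain only orders below $n$. We can pass to the limit in each of them, which gives (12).

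The backward solutions and their remaining dissipation decay exponentially on the time scale $N^2$, uniformly in $N$. Lemma 4 holds on every window. The argument therefore also covers $t/N^2\to\infty$, where the initial data drop out. This proves Theorem 2. ∎

#### 4.4 Two-replica loop and phase diagram

For $n=2$, Eq. (12) states that, along the backward solutions,

$$\frac{dF_2}{d\sigma}=2\int\bar n^2\big(m^2f_1f_2+\partial_xf_1\,\partial_xf_2\big)dx .$$

Integration by parts shows that $\int\bar n^2f_1f_2\,dx$ has the same derivative, minus $2\int(\partial_x\bar n)^2f_1f_2\,dx$. Therefore

$$F_2(\tau)-\int\bar n^2f_1f_2\,dx=2\int_0^\tau d\sigma\int(\partial_x\bar n)^2f_1^\sigma f_2^\sigma\,dx .$$

The right side is Duhamel's formula for $\iint f_1f_2\,g_2$, with $g_2$ the solution of (1).

The terms $i=j$ in $F_2[G]$ vanish if $f_1f_2=0$. In general, their time average tends to $\int\bar n^2f_1f_2\,dx$, by Lemma 4 and Theorem 1. This proves (13). Combined with Theorem 1(ii), the case $\tau=\infty$ gives the first statement in (14).

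For the second statement, let $\tilde\nu$ be the stationary diagonal solution of the mean of (5), and start from $\tilde G_0=\tilde\nu$. The stationary form of (S7) gives $\|\nabla\tilde\nu\|_2^2\le C/N$. The matrix $\tilde G-\tilde\nu$ has zero mean, and Itô's formula gives

$$\frac{d}{dt}\mathbb E\|\tilde G-\tilde\nu\|_2^2\le2\sum_k\pi_k^2(\nabla_k\tilde\nu)^2-2g\lambda^2\,\mathbb E\|\tilde G-\tilde\nu\|_2^2 .$$

Thus $N^{-1}\mathbb E\|\tilde G-\tilde\nu\|_2^2\le C(N\lambda)^{-2}$. Together with (9), this proves (14). ∎
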